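# A short proof of the repeated-erfc edge law for deformed Ginibre matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zhang found the eigenvalue correlations of a deformed complex Ginibre matrix at a regular edge point. We give a short, self-contained proof of their theorem. The main step treats the Schur vectors as a Gaussian matrix conditioned to have orthonormal columns. A local central limit theorem and one trace inequality then replace the original multi-matrix Laplace analysis. The proof improves the error from $O(N^{-1/4})$ to the optimal $O(N^{-1/2})$ and does not use normality of the deformation.

## 1. Introduction

Let $G$ be an $N\times N$ matrix of independent standard complex Gaussians, $\mathbb E|G_{ij}|^2=1$. We write $\rho_n$ for the continuous $n$-point eigenvalue correlation function with respect to Lebesgue measure on $\mathbb C^n$.

Let $\phi(u)=(2\pi)^{-1/2}e^{-u^2/2}$. For an integer $r\ge0$ put
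$$
w_r(\zeta)=\pi^{-r}\int_{\mathbb C^r}\phi(2\operatorname{Re}\zeta-|q|^2)\,dq,\qquad
k_r(u)=\int_0^\infty s^re^{-s^2/2-su}\,ds,
$$
$$
K_r(\zeta,\xi)=\frac1\pi\sqrt{w_r(\zeta)w_r(\xi)}\;k_r(\zeta+\bar\xi).
$$
The repeated erfc integrals are $\mathrm{IE}_r(u)=\frac1{r!}\int_0^\infty s^r\phi(s+u)\,ds$ and $\mathrm{IE}_{-1}=\phi$. We have $w_r(\zeta)=\mathrm{IE}_{r-1}(-\zeta-\bar\zeta)$ and $k_r(u)=\sqrt{2\pi}\,r!\,e^{u^2/2}\mathrm{IE}_r(u)$. So $K_r$ is the kernel of [LZ22, LZ24].

**Theorem 1.** *Let $X=X_0+\sqrt{\tau/N}\,G$, where*
$$X_0=\operatorname{diag}(a_1I_{r_1},\dots,a_pI_{r_p},\ z_0I_{r_0},\ A_{p+1},\ 0_{r'}).$$
*Here $r_\alpha=c_\alpha N+O(1)$ with $c_\alpha>0$ for $1\le\alpha\le p$, all other data are fixed, and $A_{p+1}$ is normal and does not have $z_0$ as an eigenvalue. Suppose that*
$$
\sum_\alpha\frac{c_\alpha}{|a_\alpha-z_0|^2}=\frac1\tau,\qquad
P_0:=\sum_\alpha\frac{c_\alpha(a_\alpha-z_0)}{|a_\alpha-z_0|^4}\ne0 .
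$$
*Put $P_1=\sum_\alpha c_\alpha|a_\alpha-z_0|^{-4}$ and $\gamma=\sqrt{P_1}/(\overline{P_0}\sqrt N)$. Let $r=r_0+r'$ if $z_0=0$, and $r=r_0$ otherwise. Then for each fixed $n$, uniformly for $\zeta$ in compact subsets of $\mathbb C^n$,*
$$
|\gamma|^{2n}\rho_n(z_0-\gamma\zeta_1,\dots,z_0-\gamma\zeta_n)=\det[K_r(\zeta_i,\zeta_j)]_{i,j=1}^n+O(N^{-1/2}).
$$

### Previous results

Theorem 1, with error $O(N^{-1/4})$ and the extra hypothesis $r'\ge n$, is the main theorem of Liu and Zhang [LZ24]. They had earlier found the kernel $K_r$ for deformations of finite rank [LZ22].

To my knowledge, [LZ24] contains the only previous proof. It imports an integral representation and two maximum lemmas from [LZ23]. It then applies Laplace's method in $p+3$ matrix variables on three scales, after a nonlinear change of variables. Two Hessians are inverted explicitly, and $z_0=0$ is a separate case.

Campbell, Cipolloni, Erdős and Ji [CCEJ] treat general deformations and non-Gaussian noise by local laws and Green function comparison. Their result concerns the case $r=0$ and convergence against test functions.

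### What is new

We prove the following more general statement, whose normalization also shortens the calculation.

**Theorem 2.** *Fix $n\ge1$, $r\ge0$ and $\kappa\in\mathbb C\setminus\{0\}$. Let $m=N-r$ and $\varepsilon\asymp N^{-1/2}$. Let $D$ be an invertible $m\times m$ matrix such that $D$ and $R=D^{-1}$ have operator norm $O(1)$ and*
$$
\varepsilon^2\operatorname{tr}R^*R=1+O(\varepsilon^2),\quad
\varepsilon^2\operatorname{tr}(R^*R)^2=1+O(\varepsilon),\quad
\varepsilon^2\operatorname{tr}R^*R^2=\kappa+O(\varepsilon). \tag{1}
$$
*Let $B=0_r\oplus D$. Uniformly for $\zeta$ in compact subsets of $\mathbb C^n$, the correlation function of $B+\varepsilon G$ satisfies*
$$
|\varepsilon/\kappa|^{2n}\rho_n(-\varepsilon\zeta/\kappa)=\det[K_r(\zeta_i,\zeta_j)]_{i,j=1}^n+O(\varepsilon).
$$

*Theorem 2 implies Theorem 1.* Put $\lambda=\sqrt{\tau P_1}$. Up to a permutation of the basis, $\lambda(X-z_0)=B+\varepsilon G$ with $\varepsilon=\lambda\sqrt{\tau/N}$ and with $D$, $D^{-1}$ bounded. The three quantities in (1) equal $1$, $1$ and $\kappa=\tau\overline{P_0}/\lambda$, up to $O(1/N)$. Finally, $\varepsilon/(\lambda\kappa)=\gamma$. ∎

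The rate cannot be improved in general. For $X_0=0$ and $\tau=z_0=1$, Ginibre's formula and Ramanujan's classical expansion give
$$\frac{\pi\rho_1(1)}N=e^{-N}\sum_{k<N}\frac{N^k}{k!}=\frac12-\frac{1+o(1)}{3\sqrt{2\pi N}}.$$

We start from three known exact identities, rederived in Section 2. Maltsev and Osman [MO] combined the first two with Fourier inversion to treat the bulk, one Schur vector at a time. The new step is in Section 4. We keep the triangular Schur factor as a parameter, so that the Schur vectors are jointly Gaussian apart from their orthonormality constraint. The Gaussian normalization cancels the leading factor of the characteristic polynomials exactly, and the required localization follows from Pythagoras' theorem.

## 2. Notation and three exact identities

We write $|A|$ for the Hilbert–Schmidt norm and $\|A\|$ for the operator norm. For matrices, $O(\cdot)$ refers to the operator norm. Throughout, $N$ is large. The constants $c,C>0$ depend only on the fixed data and bounds in Theorem 2 and on the compact set. The Vandermonde determinant is $\Delta$. Put
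$$
z_j=-\frac{\varepsilon\zeta_j}{\kappa},\quad Z=\operatorname{diag}(z_j),\quad \eta=\sqrt\varepsilon,\quad
R_j=(D-z_j)^{-1},\quad \Pi=\prod_{j=1}^n|\det(D-z_j)|^2 .
$$
Since $R_j=R+z_jR^2+O(\varepsilon^2)$, hypothesis (1) gives
$$
\varepsilon^2\operatorname{tr}R_i^*R_j=1-\varepsilon(\bar\zeta_i+\zeta_j)+O(\varepsilon^2). \tag{2}
$$

Two elementary facts will each be used in two proofs.

* **(F1)** If $A$ has size $O(N)$ and $\varepsilon\|A\|\le\frac12$, the logarithmic series gives
$$\det(I+\varepsilon A)=\exp\big(\varepsilon\operatorname{tr}A-\tfrac12\varepsilon^2\operatorname{tr}A^2+O(\varepsilon\|A\|^3)\big).$$
* **(F2)** If $h\ge0$ and $f_1=f_2e^{O(h)}$ wherever $h\le c$, then $|f_1-f_2|\le Ch\,(|f_1|+|f_2|)$ everywhere.

Hermitian $n\times n$ matrices carry the measure $\prod_i dx_{ii}\prod_{i<j}d^2x_{ij}$. Let $h$ be continuous on $\mathbb C^{\ell\times n}$, with $\ell>n$. Then $\int h(V)\delta(V^*V-x)\,dV$ denotes the continuous density at $x$ of the image of $h\,dV$ under $V\mapsto V^*V$. By polar decomposition, it vanishes unless $x>0$, and then it is the average of $h$ over $\{V^*V=x\}$ times
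$$(\det x)^{\ell-n}\prod_{j=1}^n\frac{\pi^{\ell-j+1}}{(\ell-j)!}.$$
Expectations containing $\delta$ are understood in the same way.

### Partial Schur decomposition [EKS, FK, MO]

For an $N\times n$ matrix $V$ with $V^*V=I$, choose $V_\perp$ so that $(V,V_\perp)$ is unitary. Put $B_V=V_\perp^*BV_\perp$ and
$$\Psi(V)=\mathbb E\prod_{j=1}^n|\det(B_V+\varepsilon G'-z_j)|^2,$$
where $G'$ is a standard complex Gaussian matrix of matching size. Then
$$
\rho_n(z)=\frac{|\Delta(z)|^2}{\pi^n(\pi\varepsilon^2)^{nN}}\iint e^{-|BV-VM|^2/\varepsilon^2}\,\Psi(V)\,\delta(V^*V-I)\,dV\,dM. \tag{3}
$$
Here $M$ is upper triangular with diagonal $Z$, and $dM$ is Lebesgue measure on its entries above the diagonal.

*Derivation.* In an orthonormal basis beginning with an eigenvector $v$, a matrix $X$ has the form $\left(\begin{smallmatrix}z&*\\0&X'\end{smallmatrix}\right)$. Moving $v$ in a direction $u\perp v$ changes the lower left block by $(z-X')u$. The Jacobian is therefore $|\det(X'-z)|^2$, with $v$ ranging over projective space, of volume $\pi^{N-1}/(N-1)!$.

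After $n$ steps, an ordered $n$-tuple of distinct eigenvalues corresponds to a frame $V$, modulo phases, with $XV=VM$. The Jacobian is $|\Delta(z)|^2\prod_j|\det(V_\perp^*XV_\perp-z_j)|^2$. The frame carries the invariant measure of mass $\prod_j\pi^{N-j}/(N-j)!$, which is $\pi^{-n}\delta(V^*V-I)\,dV$. Since $|X-B|^2=|VM-BV|^2+|(X-B)V_\perp|^2$, integrating out $XV_\perp$ gives (3).

### Duality [Gr]

For a square matrix $A$ and $Y\in\mathbb C^{n\times n}$, set
$$
\mathcal H(A)=\begin{pmatrix}I_n\otimes A-Z\otimes I&-\eta Y^*\otimes I\\ \eta Y\otimes I&I_n\otimes A^*-Z^*\otimes I\end{pmatrix}.
$$
Then
$$
\mathbb E\prod_{j=1}^n|\det(A+\varepsilon G'-z_j)|^2=(\pi\varepsilon)^{-n^2}\int e^{-|Y|^2/\varepsilon}\det\mathcal H(A)\,dY. \tag{4}
$$

*Derivation.* Write the determinants on both sides as Berezin integrals over anticommuting variables $\psi_{ja},\bar\psi_{ja},\chi_{ia},\bar\chi_{ia}$. The nonrandom parts of the two exponents agree. Averaging over $G'$ and over $Y$ produces, respectively,
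$$
\exp\Big(\varepsilon^2\sum_{i,j,a,b}\bar\psi_{ja}\psi_{jb}\bar\chi_{ib}\chi_{ia}\Big)
\quad\text{and}\quad
\exp\Big(-\varepsilon^2\sum_{i,j,a,b}\bar\chi_{ib}\psi_{jb}\bar\psi_{ja}\chi_{ia}\Big).
$$
These are equal by anticommutation.

### The limiting integral, as in [LZ24]

Put
$$
f_\infty(Y)=\exp\Big(-\tfrac12\operatorname{tr}(YY^*)^2-\sum_{i,j}(\bar\zeta_i+\zeta_j)|Y_{ij}|^2\Big),\qquad
F=\pi^{-n^2}\int|\det Y|^{2r}f_\infty(Y)\,dY.
$$
Then
$$|\Delta(\zeta)|^2F=\det[k_r(\zeta_i+\bar\zeta_j)]. \tag{5}$$

*Derivation.* Write $Y=W_1\operatorname{diag}(s)^{1/2}W_2$ with $W_1,W_2$ unitary and $s\in(0,\infty)^n$. With Haar probability measures and $b=\prod_{j<n}j!$, we have $dY=\frac{\pi^{n^2}}{n!\,b^2}\Delta(s)^2\,ds\,dW_1dW_2$. The Harish-Chandra–Itzykson–Zuber formula [HC, IZ] states that
$$\int e^{-\operatorname{tr}(\operatorname{diag}(\zeta)W\operatorname{diag}(s)W^*)}dW=\frac{b\,\det[e^{-\zeta_is_l}]}{\Delta(-\zeta)\Delta(s)}.$$
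Applying it to both unitary integrals gives
$$|\Delta(\zeta)|^2F=\frac1{n!}\int\det[e^{-\zeta_is_l}]\det[e^{-\bar\zeta_js_l}]\prod_l s_l^re^{-s_l^2/2}\,ds.$$
Expanding the two determinants (Andréief's identity) gives (5).

## 3. The characteristic polynomials

Split the frame according to $B=0_r\oplus D$, and define $\Gamma$ by
$$V=\begin{pmatrix}\eta Q\\ U\end{pmatrix},\qquad Q\in\mathbb C^{r\times n},\quad U\in\mathbb C^{m\times n},\qquad \Gamma=U^*RU.$$
If $r=0$, the block $Q$ is absent.

**Lemma 3.** *Uniformly over $V^*V=I$,*
$$
\Psi(V)=\Pi\,\varepsilon^{nr-n^2}|\kappa|^{2n^2}\Big(F+O\big(|\Gamma-\kappa I|+\varepsilon(1+|Q|)^C\big)\Big).
$$

*Proof.* We apply (4) with $A=B_V$.

**Step 1: the dependence on $V$.** When $Z=0$, the matrix $\mathcal H(D)^*\mathcal H(D)$ is block diagonal, with blocks
$$I\otimes D^*D+\eta^2Y^*Y\otimes I\quad\text{and}\quad I\otimes DD^*+\eta^2YY^*\otimes I.$$
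Both are at least $cI$. Hence, for $Z=O(\varepsilon)$, we have $\|\mathcal H(D)^{-1}\|\le C$ for every $Y$.

Write $\mathbf V=I_{2n}\otimes V$, and define $\mathbf Q,\mathbf U$ likewise. Then
$$
\det\mathcal H(B_V)=\det\begin{pmatrix}\mathcal H(B)&-\mathbf V\\ \mathbf V^*&0\end{pmatrix}
=\varepsilon^{nr}J\det\mathcal H(D), \tag{6}
$$
where
$$
J=\det\begin{pmatrix}\eta^{-1}\mathcal H(0_r)&-\mathbf Q\\ \eta\mathbf Q^*&\mathbf U^*\mathcal H(D)^{-1}\mathbf U\end{pmatrix}.
$$
The first equality in (6) is seen in the basis $(V,V_\perp)$. For the second, take the Schur complement of $\mathcal H(D)$ and extract $\eta$ from each of the first $2nr$ rows.

The determinant $J$ has fixed size. Regard it as a function of a small real variable $\eta$, with $Z=-\eta^2\operatorname{diag}(\zeta)/\kappa$ and with $D,Q,U,Y$ frozen. The block $\eta^{-1}\mathcal H(0_r)$ is affine in $\eta$, and $U$ and $\mathcal H(D)^{-1}$ are bounded. So $J$ is smooth and $|J''|\le C(1+|Y|+|Q|)^C$.

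Moreover, $J$ is even. With $\sigma=\operatorname{diag}(I_n,-I_n)\otimes I$, replacing $\eta$ by $-\eta$ multiplies the matrix by $\operatorname{diag}(\sigma,\sigma)$ on the left and by $\operatorname{diag}(-\sigma,\sigma)$ on the right, which preserves its determinant. At $\eta=0$ the matrix is block triangular, and Taylor's formula gives
$$
J=|\det Y|^{2r}|\det\Gamma|^{2n}+O\big(\varepsilon(1+|Y|+|Q|)^C\big). \tag{7}
$$

**Step 2: the large determinant.** Let $\mathcal R=\operatorname{diag}(R_1,\dots,R_n)$. A Schur complement gives
$$\det\mathcal H(D)=\Pi\det(I+\varepsilon\Omega),\qquad \Omega=\mathcal R^*(Y\otimes I)\mathcal R(Y^*\otimes I).$$
Here $\Omega=\Omega_0+O(\varepsilon|Y|^2)$, with $\Omega_0=YY^*\otimes R^*R\ge0$. Put $f(Y)=e^{-|Y|^2/\varepsilon}\det(I+\varepsilon\Omega)$.

We first bound $f$. We have
$$|\det(I+\varepsilon\Omega)|\le\det(I+\varepsilon\Omega_0)\,(1+C\varepsilon^2|Y|^2)^{nm},\qquad \varepsilon\operatorname{tr}\Omega_0=|Y|^2/\varepsilon+O(\varepsilon|Y|^2).$$
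At least $m$ of the eigenvalues $\mu$ of $\Omega_0$ are at least $c|Y|^2$. Since $(1+u)e^{-u}\le e^{-c\min(u,u^2)}$ for $u\ge0$,
$$
|f|\le e^{C|Y|^2}\prod_\mu(1+\varepsilon\mu)e^{-\varepsilon\mu}
\le e^{C|Y|^2-c|Y|^2\min(|Y|^2,\,1/\varepsilon)}\le Ce^{-|Y|^2}.
$$
Clearly also $|f_\infty|\le Ce^{-|Y|^2}$.

Next, $\operatorname{tr}\Omega=\sum_{i,j}|Y_{ij}|^2\operatorname{tr}R_i^*R_j$. So (2) and (1) give
$$
\varepsilon\operatorname{tr}\Omega=\frac{|Y|^2}{\varepsilon}-\sum_{i,j}(\bar\zeta_i+\zeta_j)|Y_{ij}|^2+O(\varepsilon|Y|^2),\qquad
\varepsilon^2\operatorname{tr}\Omega^2=\operatorname{tr}(YY^*)^2+O(\varepsilon|Y|^4).
$$
By (F1), and (F2) with $h=\varepsilon(1+|Y|)^6$,
$$|f-f_\infty|\le C\varepsilon(1+|Y|)^6e^{-|Y|^2}. \tag{8}$$

Inserting (6)–(8) in (4) yields
$$\Psi(V)=\Pi\,\varepsilon^{nr-n^2}\Big(|\det\Gamma|^{2n}F+O\big(\varepsilon(1+|Q|)^C\big)\Big).$$
Since $F$ and $\Gamma$ are bounded, $|\det\Gamma|^{2n}F=|\kappa|^{2n^2}F+O(|\Gamma-\kappa I|)$. ∎

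## 4. The Schur frame as a Gaussian matrix

For fixed $V$ in (3), we have $|BV-VM|^2=|V^*BV-M|^2+|V_\perp^*BV|^2$. So the free entries of $M$ are Gaussian, with bounded means and variance $\varepsilon^2$. The integrand is nonnegative. Hence restricting (3) to $|M|\le C_0$, for a large constant $C_0$, changes it only by a factor $1+O(\varepsilon)$.

Fix such an $M$ and write
$$M=-\varepsilon T/\kappa,\qquad t=1+|T|.$$
Thus $T$ is upper triangular with diagonal $\zeta$, and $\varepsilon t\le C$.

On $\mathbb C^{m\times n}$ consider the operator
$$LU=DU-UM.$$
Acting on the columns of $U$, it is block triangular with $n$ diagonal blocks $D-z_j$. Therefore $\|L\|,\|L^{-1}\|\le C$ and $|\det L|^2=\Pi$. Let $\Xi$ be a standard complex Gaussian $m\times n$ matrix. Then
$$
U=\varepsilon L^{-1}\Xi\quad\text{has density}\quad \Pi\,(\pi\varepsilon^2)^{-nm}e^{-|LU|^2/\varepsilon^2}. \tag{9}
$$
From now on $\mathbb E$ refers to this law. Put
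$$\Sigma=\mathbb E\,U^*U,\qquad S=(U^*U-\Sigma)/\varepsilon.$$

**Lemma 4.** *We have*
$$\Sigma=I-\varepsilon(T+T^*)+O(\varepsilon^2t^2),\qquad \mathbb E\,\Gamma=\kappa I+O(\varepsilon t), \tag{10}$$
$$\operatorname{tr}\Sigma\ge n-C\varepsilon+c\,\varepsilon^2t^2. \tag{11}$$

*Proof.* Iterating the identity $L^{-1}\Xi=R\Xi+R(L^{-1}\Xi)M$ gives
$$L^{-1}\Xi=R\Xi+R^2\Xi M+R^2(L^{-1}\Xi)M^2. \tag{12}$$
Now (10) follows from (1), because $\mathbb E\,\Xi^*A\Xi=(\operatorname{tr}A)I_n$ for every $m\times m$ matrix $A$, and $\varepsilon^2\mathbb E|\Xi|^2\le C$.

For (11), let $L_0U=DU-UZ$. By triangularity, $L_0^{-1}$ is the block diagonal part of $L^{-1}$. Pythagoras' theorem gives
$$\operatorname{tr}\Sigma=\varepsilon^2|L^{-1}|^2=\varepsilon^2|L_0^{-1}|^2+\varepsilon^2|L^{-1}-L_0^{-1}|^2.$$
The first term is $n+O(\varepsilon)$, by (2). Since $L-L_0=L(L_0^{-1}-L^{-1})L_0$, the second is at least
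$$c\varepsilon^2|L-L_0|^2=c\varepsilon^2m|M-Z|^2\ge c\varepsilon^2t^2-C\varepsilon^2. \qquad ∎$$

Let $g$ be the GUE density on Hermitian $n\times n$ matrices:
$$g(x)=\prod_i\phi(x_{ii})\prod_{i<j}\pi^{-1}e^{-|x_{ij}|^2}.$$
It is proportional to $e^{-|x|^2/2}$, and $\int e^{\operatorname{tr}\Theta x}g(x)\,dx=e^{\operatorname{tr}\Theta^2/2}$.

**Lemma 5 (local limit theorem).** *For every Hermitian $x$,*
$$
\big|\mathbb E\,\delta(S-x)-g(x)\big|+\mathbb E\big[|\Gamma-\kappa I|\,\delta(S-x)\big]\le C\varepsilon t\,e^{-|x|}.
$$

*Proof.* For an operator $A$ on $\mathbb C^{m\times n}$, put $y(A)=\varepsilon(\langle\Xi,A\Xi\rangle-\operatorname{tr}A)$. If the Hermitian part of $\varepsilon A$ is less than $I$, then
$$\mathbb E\,e^{y(A)}=e^{-\varepsilon\operatorname{tr}A}/\det(I-\varepsilon A).$$
Also $\operatorname{tr}\Theta S=y(A_\Theta)$, where $A_\Theta=(L^{-1})^*\widehat\Theta L^{-1}$ and $\widehat\Theta$ is right multiplication by $\Theta$.

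Take $\Theta=\Theta_0+iH$, with $H$ Hermitian and $\Theta_0=x/|x|$ (or $\Theta_0=0$ if $x=0$). Let $A$ be Hermitian with $\|A\|\le C$, and put $W=I-\varepsilon(A+A_{\Theta_0})$. Then
$$
\big|\mathbb E\,e^{y(A)+\operatorname{tr}\Theta S}\big|
=\frac{e^{-\varepsilon\operatorname{tr}(A+A_{\Theta_0})}}{\det W}\;\big|\det\big(I-i\varepsilon W^{-1/2}A_HW^{-1/2}\big)\big|^{-1}.
$$
The first factor is bounded, by (F1). The operator $\widehat H$ has $m$ singular values equal to $\|H\|$. So the Hermitian operator $W^{-1/2}A_HW^{-1/2}$ has at least $m$ eigenvalues of modulus at least $c|H|$. By Bernoulli's inequality and $m\varepsilon^2\ge c$,
$$
\big|\mathbb E\,e^{y(A)+\operatorname{tr}\Theta S}\big|\le C(1+c\varepsilon^2|H|^2)^{-m/2}\le C(1+|H|)^{-n^2-4}. \tag{13}
$$
This is integrable in $H$, so Fourier inversion gives, with a constant $c_n$,
$$
\mathbb E\big[e^{y(A)}\delta(S-x)\big]=c_ne^{-|x|}\int e^{-i\operatorname{tr}Hx}\;\mathbb E\,e^{y(A)+\operatorname{tr}\Theta S}\,dH=O(e^{-|x|}). \tag{14}
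$$

The real and imaginary parts of the entries of $(\Gamma-\mathbb E\Gamma)/\varepsilon$ have the form $y(A)$ with $A$ Hermitian and bounded. The bound on the second term of the lemma now follows from $|y|\le e^y+e^{-y}$, (14) and (10).

For the first term, take $A=0$. By (12), $A_\Theta$ differs by $O(\varepsilon t|\Theta|)$ from the operator $\Xi\mapsto R^*R\,\Xi\,\Theta$. So (1) gives
$$\varepsilon^2\operatorname{tr}A_\Theta^2=\operatorname{tr}\Theta^2+O(\varepsilon t|\Theta|^2).$$
Apply (F1), then (F2) with $h=\varepsilon t(1+|H|)^3$, and then (13):
$$\big|\mathbb E\,e^{\operatorname{tr}\Theta S}-e^{\operatorname{tr}\Theta^2/2}\big|\le C\varepsilon t\,(1+|H|)^{-n^2-1}.$$
Subtracting from (14) the same inversion formula for $g$ completes the proof. ∎

## 5. Proof of Theorem 2

Put
$$x=(I-\Sigma)/\varepsilon-Q^*Q,\qquad x_0=T+T^*-Q^*Q.$$
Then $V^*V-I=\varepsilon(S-x)$. The factors in (3) transform as follows:
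$$
|BV-VM|^2=|LU|^2+\varepsilon^3|QT/\kappa|^2,\qquad
\delta(V^*V-I)\,dV=\varepsilon^{nr-n^2}\delta(S-x)\,dU\,dQ,
$$
$$
|\varepsilon/\kappa|^{2n}|\Delta(z)|^2\,dM=|\varepsilon/\kappa|^{2n^2}|\Delta(\zeta)|^2\,dT.
$$
Insert Lemma 3 and use (9). The factor $\Pi$ is absorbed into the Gaussian law, and the powers of $\varepsilon$ and $|\kappa|$ in front cancel. We obtain
$$
|\varepsilon/\kappa|^{2n}\rho_n(z)=(1+O(\varepsilon))\frac{|\Delta(\zeta)|^2}{\pi^{n+nr}}\iint_{|M|\le C_0}\mathcal I(T,Q)\,dT\,dQ, \tag{15}
$$
where
$$
\mathcal I=e^{-\varepsilon|QT/\kappa|^2}\,\mathbb E\Big[\Big(F+O\big(|\Gamma-\kappa I|+\varepsilon(1+|Q|)^C\big)\Big)\delta(S-x)\Big].
$$
By Lemma 5,
$$\mathcal I=F\,g(x)+O\big(\varepsilon(t+|Q|)^Ce^{-|x|}\big). \tag{16}$$

It remains to see that $|x|$ controls $T$ and $Q$. By (11), $\operatorname{tr}x\le C-c\varepsilon t^2-|Q|^2$, so
$$\varepsilon t^2+|Q|^2\le C(1+|x|).$$
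By (10), $x=x_0+O(\varepsilon t^2)$. Since $T$ is triangular with bounded diagonal,
$$t\le C+|T+T^*|\le C+|x|+|Q|^2+C\varepsilon t^2\le C(1+|x|).$$
Thus $t+|Q|^2\le C(1+|x|)$. The same argument, without the terms $\varepsilon t^2$, gives $t+|Q|^2\le C(1+|x_0|)$.

The mean value theorem in the radial variable gives
$$|g(x)-g(x_0)|\le C|x-x_0|\,(e^{-|x|}+e^{-|x_0|}).$$
Hence (16) becomes
$$\mathcal I=F\,g(x_0)+O\big(\varepsilon\,e^{-c(|T|+|Q|^2)}\big).$$
The error integrates to $O(\varepsilon)$. Since $g(x_0)\le Ce^{-c(|T|+|Q|^2)}$, dropping the restriction $|M|\le C_0$ from the main term also costs $O(\varepsilon)$.

For fixed $Q$, the entries of $x_0$ above the diagonal are translates of the free entries of $T$, so their Gaussian factors in $g$ integrate to one. The diagonal entries of $x_0$ are $2\operatorname{Re}\zeta_j-|q_j|^2$, where $q_j\in\mathbb C^r$ are the columns of $Q$. Therefore
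$$\pi^{-nr}\iint g(x_0)\,dT\,dQ=\prod_{j=1}^nw_r(\zeta_j).$$
Combining this with (15) and (5),
$$
|\varepsilon/\kappa|^{2n}\rho_n(z)=\pi^{-n}\prod_{j}w_r(\zeta_j)\,\det[k_r(\zeta_i+\bar\zeta_j)]+O(\varepsilon)=\det[K_r(\zeta_i,\zeta_j)]+O(\varepsilon).
$$
This proves Theorem 2, and hence Theorem 1. ∎
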